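\documentclass[10pt]{amsart}
\usepackage{amssymb}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\renewcommand{\H}{\mathbb{H}}
\renewcommand{\S}{\mathbb{S}}
\newcommand{\SC}{\mathcal{C}}
\newcommand{\J}{\mathfrak{j}}
\newcommand{\rk}{\operatorname{rk}}
\newcommand{\Imag}{\operatorname{Im}}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Cont}{\operatorname{Cont}}

\newtheorem{proposition}{Proposition}
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{definition}[proposition]{Definition}
\newtheorem{lemma}[proposition]{Lemma}
\newtheorem{corollary}[proposition]{Corollary}
\newtheorem{remark}[proposition]{Remark}

\begin{document}

\title{Contact spheres and the Reeb flow by linear algebra}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give short proofs of two results of Casals and Presas. The $2$--sphere of
contact structures of a $3$--Sasakian manifold has infinite order, because its
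contact hyperplanes at one point form a sum of copies of $T\S^2$ and a trivial
bundle. The Reeb flow of any standard contact sphere is a loop of
contactomorphisms of infinite order, because an explicit determinant winds
along it.
\end{abstract}
\maketitle

For a closed contact manifold $(M,\xi)$, write $\SC(M,\xi)$ for the space of
contact structures isotopic to $\xi$ and $\Cont(M,\xi)$ for the group of
contactomorphisms. This note simplifies the proofs of the two main results of
Casals and Presas \cite{CP} on these spaces. The first one is
\cite[Theorem 1]{CP}.

\begin{theorem}\label{thm:sas}
If $(M,\xi)$ is $3$--Sasakian, then $\rk(\pi_2(\SC(M,\xi)))\geq1$. More
precisely, the sphere of contact structures given by the $3$--Sasakian structure
has infinite order.
\end{theorem}

Giroux asked whether the Reeb flow of the standard contact sphere
$(\S^{2n+1},\xi_0=\ker\alpha_0)$ is a contractible loop of contactomorphisms
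\cite[Remarque 2.10]{Gi}. The second result answers this question. It is stated
in \cite[Corollary 2]{CP} for $n\neq3$, and the restriction was removed by
Casals and Sp\'a\v{c}il \cite{CS}.

\begin{theorem}\label{thm:reeb}
For every $n\geq0$, the Reeb flow of $\alpha_0$ has infinite order in
$\pi_1(\Cont(\S^{2n+1},\xi_0))$.
\end{theorem}

In \cite{CP}, Theorem \ref{thm:sas} is proved by evaluating almost contact
structures at a point of $M^{4n+3}$, passing to the homogeneous space
$SO(4n+4)/U(2n+2)$, and computing a connecting homomorphism from an explicit
lift to $SO(4n+4)$. We keep their idea of evaluating at a point, and we arrive
at the same integer $2n+2$. The remaining steps are replaced by the identity
$$\H=\langle1,z\rangle\oplus T_z\S^2,\qquad z\in\S^2\subset\Imag\H.$$
This is an elementary smooth counterpart of the classical splitting of the
normal bundle of a twistor line into copies of $\mathcal{O}(1)$, see
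\cite{HKLR}.

The proof of Theorem \ref{thm:reeb} in \cite{CP} relies on contact fibrations
and on the rational homotopy of diffeomorphism groups of spheres. The simplest
earlier proof that we know is that of \cite[Theorem 1]{CS}. It evaluates the
derivative of a contactomorphism in the bundle of conformal symplectic frames of
$\xi_0$. That bundle is compared with $U(n+1)$ through the homotopy equivalence
$U(n)\simeq CSp(2n,\R)$, two long exact sequences and the five lemma. An argument
with Maslov indices, known also to Giroux and Ginzburg, is mentioned in
\cite{CS}; see \cite{CGP,AS} for such indices. We take from \cite{CS} the idea
of using the derivative at a point, but we differentiate only along a Legendrian
sphere. The outcome is already an invertible complex matrix, so no frame bundle,
symplectic group or exact sequence is needed. For $n=1$ this is the familiar
evaluation map to $U(2)$, used for instance in \cite{FM}. Taking the complex
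determinant of a Lagrangian frame goes back to Arnold \cite{Ar}.

Section \ref{sec:pre} lists the textbook facts that we use. Theorem
\ref{thm:sas} is proved in Section \ref{sec:sas} and Theorem \ref{thm:reeb} in
Section \ref{sec:reeb}. The two proofs are independent. Section \ref{sec:high}
reads off higher homotopy groups from the same matrix.

\section{Preliminaries}\label{sec:pre}

\subsection{Contact structures}
As in \cite{CP}, contact structures are cooriented. Thus $\xi=\ker\alpha$, where
the nowhere vanishing $1$--form $\alpha$ is determined up to a positive function
and $d\alpha|_\xi$ is non--degenerate. The spaces $\SC(M,\xi)$ and
$\Cont(M,\xi)$ carry the $C^\infty$--topology. By Gray's theorem
\cite[Theorem 2.2.2]{Ge}, contact structures on a closed manifold that are
joined by a smooth path of contact structures are isotopic.

\subsection{Chern numbers}
For a complex vector bundle $F$ over $\S^2$, put
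$\deg F=\langle c_1(F),[\S^2]\rangle$. The class $c_1$ is natural under
pull--back, additive under direct sums and zero for trivial bundles. The tangent
bundle $T\S^2$, with the complex structure $w\mapsto z\times w$ on $T_z\S^2$,
has $\deg T\S^2=\chi(\S^2)=2$. See \cite[Sections 11 and 14]{MS}.

\section{Spheres of contact structures}\label{sec:sas}

\subsection{Contact hyperplanes at a point}
Fix a Riemannian metric $g$ on $M$ and a point $p\in M$. The hyperplanes
$\eta_p\subset T_pM$, for $\eta\in\SC(M,\xi)$, are the fibres of a vector bundle
$$E\longrightarrow\SC(M,\xi).$$
Let $\alpha$ be the contact form of unit length that defines $\eta$ and its
coorientation. The equation $d\alpha(v,w)=g(Bv,w)$ defines an invertible
skew--symmetric endomorphism $B$ of $\eta_p$. Then $-B^2$ is positive definite,
and
$$\J=B(-B^2)^{-1/2}$$
satisfies $\J^2=-\id$ and depends continuously on $\eta$. This makes $E$ a
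complex vector bundle. Composing the Hurewicz map with evaluation of $c_1(E)$
gives a homomorphism
\begin{equation}\label{eq:c}
c:\pi_2(\SC(M,\xi))\longrightarrow\Z,\qquad
c([f])=\langle c_1(E),f_*[\S^2]\rangle=\deg f^*E.
\end{equation}

\subsection{The $3$--Sasakian sphere}
We recall the definition, see \cite{BG}.

\begin{definition}
A $3$--Sasakian structure on $(M^{4n+3},g)$ is a triple of parallel orthogonal
complex structures $I,J,K$ on the cone $(M\times\R^+,\bar g=r^2g+dr^2)$ such
that $IJ=-JI=K$.
\end{definition}

The tangent spaces of the cone are then left $\H$--modules, with $i,j,k$ acting
as $I,J,K$. Identify $M$ with $M\times\{1\}$, and $\S^2$ with the set of unit
imaginary quaternions. Each $z\in\S^2$ acts as a parallel orthogonal complex
structure. Let $\alpha_z$ be the restriction to $M$ of the $1$--form
$\bar g(z\,r\partial_r,\cdot)$. It has unit length, and its kernel is the
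$z$--invariant distribution
\begin{equation}\label{eq:xi}
\xi_z=\langle\partial_r,z\partial_r\rangle^\perp.
\end{equation}
The field $r\partial_r$ is a gradient and $\mathcal{L}_{r\partial_r}\bar g=2\bar
g$, so its covariant derivative is the identity. Since $z$ is parallel,
\begin{equation}\label{eq:da}
d\alpha_z(v,w)=\bar g(zv,w)-\bar g(zw,v)=2\bar g(zv,w).
\end{equation}
Hence each $\xi_z$ is a contact structure. The structure $\xi$ of Theorem
\ref{thm:sas} is one of them. By Gray's theorem they are all isotopic, and we
obtain the sphere
$$\iota:\S^2\longrightarrow\SC(M,\xi),\qquad\iota(z)=\xi_z.$$

\begin{proof}[Proof of Theorem \ref{thm:sas}]
Construct $E$ with the $3$--Sasakian metric. On the fibre $(\xi_z)_p$, equation
(\ref{eq:da}) gives $B=2z$, so $\J$ is multiplication by $z$.

Complete $\partial_r$ to an orthonormal quaternionic basis of the tangent space
of the cone at $p$. This identifies the tangent space with $\H^{n+1}$ and
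$\partial_r$ with $(1,0,\ldots,0)$, and $z$ acts by left multiplication. The
quaternions orthogonal to both $1$ and $z$ are exactly the vectors tangent to
$\S^2$ at $z$, that is,
$$\H=\langle1,z\rangle\oplus T_z\S^2.$$
Left multiplication by $z$ preserves both summands. As $z$ varies, the first
summand forms a complex line bundle trivialized by the section $1$. The second
forms $T\S^2$ with its usual complex structure, since $zw=z\times w$ for
$w\in T_z\S^2$.

By (\ref{eq:xi}) we have $(\xi_z)_p=T_z\S^2\oplus\H^n$. Therefore, as complex
vector bundles,
$$\iota^*E\cong(T\S^2)^{\oplus(n+1)}\oplus\underline{\C}^{\,n}.$$
The homomorphism (\ref{eq:c}) thus sends $[\iota]$ to $2n+2\neq0$, and $[\iota]$
has infinite order.
\end{proof}

\section{The Reeb flow of the standard sphere}\label{sec:reeb}

Let $e_0,\ldots,e_n$ be the standard basis of $\C^{n+1}$ and let
$h(u,v)=\sum_a\bar u_av_a$. On the unit sphere, the standard contact form
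$\alpha_0=\sum_a(x_a\,dy_a-y_a\,dx_a)$ satisfies
$$(\alpha_0)_q(v)=\Imag h(q,v),\qquad d\alpha_0(v,w)=2\Imag h(v,w).$$
Its Reeb flow is the loop $\rho_t(q)=e^{it}q$, with $t\in\R/2\pi\Z$.

The vectors $e_1,\ldots,e_n$ are tangent to the sphere at $e_0$. To a
contactomorphism $\varphi$ we assign the complex square matrix with columns
$$A(\varphi)=\big(\varphi(e_0),\ d\varphi_{e_0}(e_1),\ \ldots,\
d\varphi_{e_0}(e_n)\big).$$
It depends continuously on $\varphi$. A unitary transformation $U$ is linear, so
$A(U)=U$.

\begin{lemma}\label{lem:inv}
The matrix $A(\varphi)$ is invertible for every
$\varphi\in\Cont(\S^{2n+1},\xi_0)$.
\end{lemma}

\begin{proof}
Let $w_0,\ldots,w_n$ be the columns of $A=A(\varphi)$ and let
$\Lambda=\S^{2n+1}\cap\R^{n+1}$. The vectors $w_1,\ldots,w_n$ are a basis of the
tangent space of $\varphi(\Lambda)$ at $w_0$, and $w_0$ is normal to
$\S^{2n+1}$. So the columns are linearly independent over $\R$.

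The submanifold $\Lambda$ is tangent to $\xi_0$, and hence so is
$\varphi(\Lambda)$. Thus $\alpha_0$, and with it $d\alpha_0$, pulls back to zero
on $\varphi(\Lambda)$. These two conditions give $\Imag h(w_0,w_a)=0$ and
$\Imag h(w_a,w_b)=0$ for $a,b\geq1$. The matrix $A^*A=(h(w_a,w_b))$ is therefore
real. It is then the Euclidean Gram matrix of the independent vectors
$w_0,\ldots,w_n$, and $|\det A|^2=\det(A^*A)>0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:reeb}]
By Lemma \ref{lem:inv}, $\det A$ is a continuous map from
$\Cont(\S^{2n+1},\xi_0)$ to $\C\setminus\{0\}$. It sends the Reeb loop to
$$\det A(\rho_t)=e^{i(n+1)t},$$
which has winding number $n+1\neq0$. Hence the Reeb loop has infinite order.
\end{proof}

\section{Higher homotopy groups}\label{sec:high}

If we keep the matrix instead of its determinant, we recover the injectivity of
$\pi_*(U(n+1))\to\pi_*(\Cont(\S^{2n+1},\xi_0))$ proved in \cite[Theorem 1]{CS},
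with an explicit left inverse.

\begin{corollary}
The subgroup $U(n+1)$ is a retract of the space $\Cont(\S^{2n+1},\xi_0)$. In
particular, $\pi_{2k+1}(\Cont(\S^{2n+1},\xi_0))$ has a direct summand $\Z$ for
$0\leq k\leq n$.
\end{corollary}

\begin{proof}
By Lemma \ref{lem:inv}, the map $\varphi\mapsto A(A^*A)^{-1/2}$, with
$A=A(\varphi)$, is defined and continuous. It takes values in $U(n+1)$ and fixes
every unitary transformation. The second statement follows because
$\pi_{2k+1}(U(n+1))\cong\Z$ for $0\leq k\leq n$, by \cite{Bo}.
\end{proof}

The case $k=2$ gives an element of infinite order in $\pi_5$ for every standard
sphere of dimension at least $5$. This includes the last lemma of \cite{CP},
which treats dimensions at least $23$.

\end{document}
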